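\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathptmx}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\e}{\mathrm{e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\und}[1]{\underline{#1}}
\newcommand{\SxS}{S^2\!\times\!S^2}

\title{\bf Stable Bauer--Furuta invariants\\ of spin 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Szymik proved that the $K3$-stable Bauer--Furuta invariant of a spin 4-manifold determines the $\SxS$-stable one. It is shown here that all simply-connected spin 4-manifolds $Y$ with $b^+(Y)>0$ lead to the same localisation, and that no two manifolds can be distinguished in it. The comparison is then made exact at the finite stages. For every $n$, we find how many times the invariant of $\SxS$ divides that of a connected sum of $n$ copies of $K3$. For $n\geqslant5$ the answer is $n-2$, $n-3$, or $n-4$, according to the residue of $n$ modulo 8. The same question is answered for all $X\#nY$ with $n$ large and negative signature at most $-32$. We also give an explicit number of stabilisations after which homotopy equivalent manifolds have equal invariants.
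\end{abstract}

\section*{Introduction}

The $\mathrm{Pin}(2)$-equivariant Bauer--Furuta invariant $m(X)$ of a spin 4-manifold $X$ turns connected sums into products, see \cite{BauerFuruta} and \cite{Bauer}. Szymik \cite{Szymik} used this to define a $Y$-stable invariant $m(X\#\infty Y)$ for every spin 4-manifold $Y$, by inverting $m(Y)$. He proved that the $K3$-stable invariant determines the $\SxS$-stable invariant \cite[Theorem 8.5]{Szymik}. He also pointed out that a connected summand $\SxS$ in a sum $nK3$ of $K3$ surfaces would contradict the $11/8$-conjecture. This raises two questions. How do the stable invariants compare for general $Y$? And how many summands $\SxS$ does $nK3$ appear to have, if only its invariant is taken into account?

The first question has a short answer, given in Theorem~\ref{thm:localisation}. All $Y$ with $b^+(Y)>0$ lead to the same localisation, and the stable invariant is always the identity of $S^0$. Whatever information there is must therefore be found at the finite stages.

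Most of this paper is concerned with the second question. By Theorem~\ref{thm:K3}, the largest $k$ such that $m(\SxS)^k$ divides $m(nK3)$ is zero for $n\leqslant4$, and for $n\geqslant5$ it is
\begin{displaymath}
  k=
  \begin{cases}
    n-2 & n\equiv1,2,5,6 \pmod 8,\\
    n-3 & n\equiv3,4,7 \pmod 8,\\
    n-4 & n\equiv0 \pmod 8.
  \end{cases}
\end{displaymath}
Theorem~\ref{thm:general} identifies $m(X\#nY)$ for arbitrary $X$ and $Y$ with $b^+(Y)>0$ as soon as $n$ is large, and gives the corresponding exact divisibility. Theorem~\ref{thm:effective} bounds the number of summands $K3$ or $\SxS$ after which the invariants of two homotopy equivalent manifolds agree. Lin \cite{Lin} has shown that the invariants of diffeomorphisms can survive one stabilisation, and vanishing theorems are due to Lin and Mukherjee \cite{LinMukherjee} and to Qiu \cite{Qiu}. Our bound applies to diffeomorphisms as well, and it is asymptotically half of the one which follows from those results.

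The upper bound for $k$ above comes from the theorem of Hopkins, Lin, Shi, and Xu \cite{HLSX}, who determined for which values of the signature and of $b^+$ there is an equivariant map with the fixed point behaviour of a Bauer--Furuta invariant. See \cite{LiuQin} for a recent refinement of the consequences for manifolds. What is new here is the lower bound: for all $n\geqslant5$, an extremal map of this kind can be obtained from the invariant of $nK3$ by division. It was known that the circle-equivariant invariants are nilpotent \cite{FKM}, which yields a factor $m(\SxS)$ for $n$ large, and that there are maps beyond the $11/8$-line, see \cite{FKMM} and \cite{Schmidt}. The extremal map for $n=5$ is due to Schmidt \cite{Schmidt}. The analogous divisibility problem for the $\ZZ/2$-equivariant Hopf map has been solved by Guillou and Isaksen \cite{GuillouIsaksen}.

The first two sections set up notation and treat localisation. The next three construct a sequence of maps which starts with the invariant of $K3\#(\SxS)$, and in which each term is tied to its predecessor by an exact equation. The techniques used there are modelled on those of \cite{HLSX}: an induction over the cells of Thom spectra over $\B\mathrm{Pin}(2)$, an attaching map $\eta^2$ in these spectra, and, in one residue class, Adams filtration combined with the Chern character. Of the results of that paper, only the non-existence theorem will be used. The last section applies the construction to 4-manifolds.

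\section{Bauer--Furuta invariants}\label{sec:BF}

All 4-manifolds will be closed, smooth, simply-connected, and spin, with a chosen orientation of the space of self-dual harmonic forms. The {\it level} of $X$ is the pair $(p,q)=(-\sigma(X)/16,\,b^+(X))$.

Let $\PP=\mathrm{Pin}(2)$, let $\TT$ be its identity component, $D$ the sign representation of $\PP/\TT$, and $H$ the quaternion representation. As in \cite{Szymik}, the universe is $\RR^\infty\oplus D^\infty\oplus H^\infty$. For integers $p$ and $q$, set
\begin{displaymath}
  R(p,q)=[S^{pH},S^{qD}]^\PP.
\end{displaymath}
These groups form a bigraded ring. It contains the Euler classes and the equivariant Hopf map,
\begin{displaymath}
  a=\e(D)\in R(0,1),\qquad h=\e(H)\in R(-1,0),\qquad \kappa\in R(1,3).
\end{displaymath}
The classes $a$ and $h$, and all classes with $q$ even, are central. By \cite[8.1 and 8.2]{Szymik}, the group $R(0,q)$ is infinite cyclic on $a^q$ for $q\geqslant1$, and
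\begin{equation}\label{eq:hopf}
  h\kappa=a^3.
\end{equation}
For $x$ in $R(p,q)$, we write $x|_\TT$ for the restriction to $\TT$, and $\und x$ for the underlying class in the stable stem $\pi_{4p-q}$. The letter $\eta$ is reserved for $\und\kappa\in\pi_1$.

The cofibre sequences $S(V)_+\to S^0\to S^V$ give three criteria. The class $x$ is divisible by $a$ if and only if $x|_\TT=0$. It is divisible by $h^l$ if and only if it vanishes on $S(lH)_+\wedge S^{pH}$. It is annihilated by $h^l$ if and only if it factors through $S^{pH}\to\Sigma S(lH)_+\wedge S^{(p-l)H}$. The action on $S(lH)$ is free, so that equivariant maps $S(lH)_+\wedge S^{pH-qD}\to S^0$ are the same as ordinary maps to $S^0$ from the Thom spectrum of $pH-qD$ over the $(4l-2)$-manifold $S(lH)/\PP$, see \cite[II.2 and II.4]{LMS}.

The following dimension count is the one behind \cite[Theorem 1.9]{LinMukherjee}, see also \cite{Qiu}.

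\begin{proposition}\label{prop:torsion}
Let $\delta\in[S^{b+pH},S^{qD}]^\PP$ be annihilated by some power of $h$. If $r\geqslant0$ and $4r\geqslant4p+b-q$, then $h^r\delta=0$.
\end{proposition}

\begin{proof}
For some $l$, the class $h^r\delta$ factors through $\Sigma^{b+1}S(lH)_+\wedge S^{(p-r-l)H}$. The corresponding Thom spectrum has dimension $b+4(p-r)-q-1<0$, and so has no essential map to $S^0$.
\end{proof}

For $q\geqslant0$, call $x\in R(p,q)$ {\it normalised} if $h^lx=h^{l-p}a^q$ for large $l$. By the proposition, this is equivalent to
\begin{equation}\label{eq:normalised}
  h^px=a^q\quad\text{if }p\geqslant0,\qquad\qquad x=h^{-p}a^q\quad\text{if }p\leqslant0.
\end{equation}
In our universe, inverting $h$ amounts to passing to $\TT$-fixed points, where the monopole map is a linear injection. Thus, if $X$ has level $(p,q)$, its invariant $m(X)$ is a normalised class in $R(p,q)$. We have $m(X\#Y)=m(X)m(Y)$ by \cite{Bauer}.

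The two basic examples are
\begin{displaymath}
  m(\SxS)=a\qquad\text{and}\qquad m(K3)=\kappa,
\end{displaymath}
compare \cite[Section 8]{Szymik}. The first follows from \eqref{eq:normalised}. For the second, note that $m(K3)-\kappa$ is annihilated by $h$. It therefore comes from $[\Sigma S(H)_+,S^{3D}]^\PP$, which is the top cohomology of $\RR P^2$ with twisted integer coefficients. This group injects into $\mathrm H^2(S^2;\ZZ)\cong[S^H,S^3]^\TT$. There $\kappa$ is a generator, and so is $m(K3)$, because the Seiberg--Witten invariant of $K3$ is $\pm1$. We orient the self-dual forms so that these generators agree. The other orientation changes $m(K3)$ by a unit.

For $p\geqslant2$, set
\begin{displaymath}
  L(p)=
  \begin{cases}
    2p+2 & p\equiv1,2,5,6 \pmod 8,\\
    2p+3 & p\equiv3,4,7 \pmod 8,\\
    2p+4 & p\equiv0 \pmod 8.
  \end{cases}
\end{displaymath}

\begin{theorem}[Hopkins, Lin, Shi, and Xu \cite{HLSX}]\label{thm:HLSX}
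For $p\geqslant2$, the group $R(p,q)$ contains a normalised class if and only if $q\geqslant L(p)$.
\end{theorem}

\begin{corollary}\label{cor:upper}
If $p\geqslant2$ and a normalised class in $R(p,q)$ is divisible by $a^k$, then $k\leqslant q-L(p)$.
\end{corollary}

\begin{proof}
Otherwise the class is a power of $a$ times some $\xi\in R(p,L(p)-1)$. As multiplication by $a$ is injective on $R(0,j)$ for $j\geqslant1$, the class $\xi$ is normalised. This contradicts the theorem.
\end{proof}

\section{Localisation}

For a class $x\in R(p,q)$ and $\PP$-spectra $M$ and $N$, let $[M,N]^\PP_x$ be the colimit of the groups $[M\wedge S^{npH},N\wedge S^{nqD}]^\PP$ under multiplication by $x$. This is the part of degree zero in the localisation of a bigraded module. The $Y$-stable invariant $m(X\#\infty Y)$ of \cite{Szymik} is the image of $m(X)$ in the localisation with respect to $m(Y)$. This section shows that these localisations all agree. The main point is a form of the nilpotence theorem of \cite{FKM}.

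\begin{proposition}\label{prop:radical}
Let $x\in R(p,q)$ be normalised, with $q\geqslant1$. Then $x$ divides a power of $a$, and $a$ divides a power of $x$.
\end{proposition}

\begin{proof}
For $p\leqslant0$ this follows from \eqref{eq:hopf} and \eqref{eq:normalised}. Let $p\geqslant1$. Then $h^px=a^q$ gives the first claim. The class $\und x$ is nilpotent. For $4p\neq q$ this is Nishida's theorem \cite{Nishida}; for $4p=q$, Proposition~\ref{prop:torsion} gives $x=a^p\kappa^p$, so that $\und x=0$. Thus a power of $x$ vanishes over a tube around any free orbit. Finitely many such tubes cover $S(pH)$, and so a higher power $x^n$ vanishes over $S(pH)$. Then $x^n=h^py$ for some $y$, and $x^{n+1}=a^qy$.
\end{proof}

\begin{theorem}\label{thm:localisation}
Let $b^+(Y)>0$. There are natural isomorphisms
\begin{displaymath}
  [M,N]^\PP_{m(Y)}\cong[M,N]^\PP_{a}\cong[\Phi^\PP M,\Phi^\PP N]
\end{displaymath}
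for all finite $M$ and all $N$, where $\Phi^\PP$ denotes geometric fixed points. For every $X$, they send $m(X\#\infty Y)$ to $m(X\#\infty(\SxS))$, and this to the identity of $S^0$.
\end{theorem}

\begin{proof}
The first isomorphism comes from Proposition~\ref{prop:radical}. By \eqref{eq:hopf}, inverting $a$ is the same as inverting $ah=\e(D\oplus H)$, and \cite[Proposition 7.2]{Szymik} identifies that localisation with geometric fixed points. Both isomorphisms are compatible with the maps from $[M,N]^\PP$, and $\Phi^\PP m(X)$ is the identity by \eqref{eq:normalised}.
\end{proof}

The hypothesis on $Y$ is needed. If $b^+(Y)=0$, then $Y$ has level $(0,0)$ by Donaldson's theorem, so that $m(Y)=1$ and nothing is inverted.

\section{Thom spectra}\label{sec:thom}

This section collects the ordinary homotopy theory which is needed in order to divide by $h$. We write $\iota$ for the inclusion of a bottom cell, $c$ for the collapse onto a top cell, and $\theta[n]$ for a stable class $\theta$ followed by the inclusion of a given sphere $S^n$. Set
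\begin{displaymath}
  M^n=S^n\cup_2e^{n+1},\qquad Q^n=(S^n\vee S^{n+1})\cup_{(\eta,2)}e^{n+2}.
\end{displaymath}

\subsection{Cells}

Let $E(p,q)$ be the Thom spectrum of $pH-qD$ over $\B\PP=S(\infty H)/\PP$, and let $F(p,q)$ be its part over $S(H)/\PP=\RR P^2$. Put $d=4p-q$. As $\B\PP$ is an $\RR P^2$-bundle over $\HH P^\infty$, the spectrum $E(p,q)$ has one cell in each dimension $d+i$ with $i\geqslant0$ and $i\not\equiv3$ modulo~4. Its mod~2 cohomology is free over $\FF_2[w,v]/(w^3)$ on the Thom class $U$, where $|w|=1$, $|v|=4$, and
\begin{displaymath}
  \Sq U=(1+v)^p(1+w)^{-q}U.
\end{displaymath}
Over $\RR P^2$, the bundles $H$ and $4D$ are trivial and $D$ is the tautological line bundle. Therefore $F(p,q)$ is a stunted projective space, and
\begin{equation}\label{eq:layers}
  F(p,q)\simeq
  \begin{cases}
    \Sigma^d\RR P^2_+\simeq S^d\vee M^{d+1} & q\equiv0\pmod4,\\
    Q^d & q\equiv2\pmod4.
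  \end{cases}
\end{equation}

A class $x\in R(p,q)$ gives a map $E(p,q)\to S^0$, which is $\und x$ on the bottom cell. It is divisible by $h$ if and only if this map is null on $F(p,q)$. The class also induces maps $E(p+p',q+q')\to E(p',q')$, and similarly for $F$. All of these are denoted by $x$, and products correspond to composites. In particular, there is a cofibre sequence
\begin{equation}\label{eq:cofibre}
  F(p,q)\longrightarrow E(p,q)^{(d+6)}\overset{h}{\longrightarrow}F(p+1,q)\overset{\partial}{\longrightarrow}\Sigma F(p,q),
\end{equation}
where the superscript indicates a skeleton. In mod~2 cohomology, $a$ sends $U$ to $wU$, while $\partial$ and $\kappa$ induce zero. (For $\kappa$, the Thom class maps to zero for degree reasons.) Hence $\partial$ and $\kappa$ have positive Adams filtration.

The same constructions for $\TT$ give spectra $E_\TT(p,q)$ over $\CC P^\infty$ and $F_\TT(p,q)\simeq S^d\vee S^{d+2}$ over $\CC P^1$. They map to $E(p,q)$ and $F(p,q)$, and the cofibre of the latter map is $F(p,q-1)$. The class $v$ restricts to $u^2$, where $u$ generates $\mathrm H^2(\CC P^\infty;\FF_2)$. The Hopf bundle over $\CC P^3$ has $J$-order 24, see \cite{AdamsWalker}. It follows that, at the prime~2,
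\begin{equation}\label{eq:james}
  E_\TT(p,q)^{(d+6)}\simeq S^d\vee\Sigma^d\CC P^3\qquad\text{if }p\equiv0\pmod4.
\end{equation}

Finally, the preimage of a non-zero vector under the Hopf map is a free $\TT$-orbit. Thus $\kappa|_\TT$ is the collapse $S^H\to\TT_+\wedge S^3$ onto a tube around that orbit, followed by the projection to $S^3$. For $x\in R(p,q)$, this shows that $(\kappa x)|_\TT$ is the collapse onto a free orbit followed by $\und x$. On Thom spectra, it has the form
\begin{equation}\label{eq:transfer}
  E_\TT(p+1,q+3)\longrightarrow S^d\overset{\und x}{\longrightarrow}S^0.
\end{equation}

\subsection{Stable stems}

The following facts hold at the prime~2, see \cite{Toda}. We have $\pi_3=\ZZ/8\{\nu\}$ with $\eta^3=4\nu$, and $\pi_4=\pi_5=0$, $\pi_6=\ZZ/2\{\nu^2\}$, $\pi_7=\ZZ/16\{\sigma\}$. The groups $\pi_8$, $\pi_9$, and $\pi_{10}$ have exponent~2, and $\pi_{11}\cong\ZZ/8$. Multiplication by $\eta$ is injective on $\pi_8$; its image has index~2 in $\pi_9$ and contains $\nu^3$. Twice the identity of $M^n$ is $\iota\eta c$. Let $\bar\eta\colon M^{n+1}\to S^n$ be an extension of $\eta$.

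We also need the edge of the Adams spectral sequence of the sphere, see \cite{AdamsJ}, \cite{AdamsPeriodicity}, \cite{DavisMahowald}, and \cite[Section 3.4]{Ravenel}.
\begin{itemize}
\item[(A)] For $s\geqslant4k+1$, the group $\Ext^s$ is zero in the stems $1,\dots,8k$, and it consists of permanent cycles in the stems $8k+1$ and $8k+3$. The classes of filtration at least $4k+1$ in $\pi_{8k+3}$ form a cyclic group.
\item[(B)] The Adams map $A\colon M^{n+8}\to M^n$ has filtration~4. The classes $\mu_j=\bar\eta A^j\iota\in\pi_{8j+1}$ have filtration at least $4j+1$, and $\mu_1\notin\eta\pi_8$. For $j\geqslant1$, the class $cA^j\iota\in\pi_{8j-1}$ is the element of order two in the image of $J$, and so it is divisible by~8.
\end{itemize}

\begin{proposition}\label{prop:filtration}
Let $Z$ be a finite spectrum with cells in dimensions $-1$, $0$, $1$, and $3$ only. Then every map $M^5\to Z$ of Adams filtration at least 3 is null.
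\end{proposition}

\begin{proof}
By duality and induction over the cells of $Z$, it suffices that $\Ext^s$ of $M^0$ vanishes for $s\geqslant3$ in the stems $7$, $6$, $5$, and $3$. In the stem $n$, this group is built from the cokernel of $h_0$ in the stem $n$ of the sphere and the kernel of $h_0$ in the stem $n-1$. The classes which occur are $h_3$, $h_2^2$, $h_2$, and $h_1^2$, and these have $s\leqslant2$.
\end{proof}

\section{Dividing by Euler classes}\label{sec:dividing}

The goal is now to multiply alternately by $a^2$ and by $\kappa^2$, and to divide by $h$ each time. The obstructions are maps from spectra $F(p,q)$ with $q$ even. After inverting~2, such a spectrum is its bottom cell, on which all multiples of $a^2$ and $\kappa^2$ vanish. It therefore suffices to show that the obstructions vanish at the prime~2, and the proofs will be 2-local.

Let $k\geqslant0$. In the next three propositions, all dimensions of cells are counted from $8k$. For example, $F(4k+2,8k+6)$ is written $Q^2$. The target sphere is written $S$.

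\begin{proposition}\label{prop:first}
Let $y\in R(4k+2,8k+6)$ and $x\in R(4k+5,8k+12)$ satisfy $(hy)|_\TT=0$ and $hx=\kappa^2y$. Then $a^2x$ is divisible by $h$.
\end{proposition}

\begin{proof}
Since $(hy)|_\TT=0$, the map $y|_\TT$ factors through $\Sigma F_\TT(4k+1,8k+6)\simeq S^{-1}\vee S^1$. Restriction to the bottom cell $S^2$ shows that $\und y$ lies in the ideal $(\nu,\eta)$. Hence $\nu^2\und y$ is a multiple of $\eta$.

By \eqref{eq:james}, the spectrum $E_\TT(4k+4,8k+12)$ contains $S^6\cup_\eta e^8$. On this complex, $hx$ is $\und x\,c$, up to a unit. By \eqref{eq:transfer}, the map $\kappa^2y$ is there the composite of $\und y$ with some map $S^6\cup_\eta e^8\to S^2$. As $\pi_4=0$, the latter is $0$ or $\nu^2c$. So $\und x$ is congruent to $0$ or $\nu^2\und y$ modulo $\eta$. In both cases it is a multiple of $\eta$.

For dimension reasons, the map $a^2$ from $F(4k+5,8k+14)=Q^6$ to $F(4k+5,8k+12)=S^8\vee M^9$ is a multiple of $\iota c$. The obstruction is thus a multiple of $\und x\,c$, and this is zero because $\eta c$ is null on $Q^6$.
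\end{proof}

The other step needs information about the two preceding terms. It is used in the following form.

\begin{proposition}\label{prop:test}
Let $x\in R(4k+1,8k+4)$. Assume that $x|_\TT=0$, or that $hx=\kappa^2y'$ for some $y'\in R(4k-2,8k-2)$. Then $xg=0$ for every map $g\colon M^5\to E(4k+1,8k+4)^{(4)}$.
\end{proposition}

\begin{proof}
Write $p=4k+1$, $q=8k+4$, and $E=E(p,q)$. The 2-skeleton of $E$ is $F(p,q)=S^0\vee M^1$, and the next cells have dimensions 4 and 5.

{\it Step 1. Every map $M^5\to S^0\vee M^1$ becomes null in $E$.} The group $[M^5,S^0]$ is generated by $\nu^2c$. As $\Sq^4U=vU$, the 4-cell is attached to $S^0$ by an odd multiple of $\nu$. Compose its attaching map with $\nu$. Since $\pi_6(M^1)=0$, this shows that $\nu^2[0]=0$ in $E$.

For the same reason, $[M^5,M^1]$ injects into $\pi_5(M^1)\cong\ZZ/2$, and the generator of this group projects to $\eta^3$ on the top cell. Let $\beta\colon S^4\to F(p,q)$ be given by the restriction of $\partial$ to the sphere $S^5$ in $F(p+1,q)=S^4\vee M^5$. It is null in $E$, and it lands in $M^1$ because $\pi_4=0$. We claim that $c\beta=\eta^2$. Given this, $\beta\bar\eta$ generates $[M^5,M^1]$ and is null in $E$, as required.

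To prove the claim, apply $a$, which commutes with $\partial$. It maps $S^5$ with odd degree to the bottom cell of $F(p+1,q-1)$, and that cell comes from $F_\TT(p+1,q-1)$. Up to a unit, $a\beta$ is therefore the composite
\begin{displaymath}
  S^4\longrightarrow F_\TT(p,q-1)=S^1\vee S^3\longrightarrow F(p,q-1),
\end{displaymath}
where the first map attaches the 5-cell of $E_\TT(p,q-1)$. Its component on $S^3$ is $\eta$, since $\Sq^2(uU)=u^2U$. Let $\rho$ be the projection from $F(p,q-1)$ to $F(p,q-1)/S^1\simeq S^2\vee S^3$ and on to $S^2$. The cofibre of the second map in the display is $Q^2$, in which $\Sq^2$ is non-zero. Hence $\rho$ restricts to $(0,\eta)$ on $S^1\vee S^3$, and $\rho a\beta=\eta^2$. But $\rho a$ is non-zero in mod~2 cohomology, so it is an odd multiple of $c$. The claim follows.

{\it Step 2. There is a map $g'\colon M^5\to E^{(4)}$ with $cg'=\eta^2c$ and $xg'=0$.} Let $Z$ be the 4-skeleton of $E_\TT(4k,q)$. By \eqref{eq:james}, the obstruction to lifting $\eta^2c\colon M^5\to S^4$ to $Z$ is a composite
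\begin{displaymath}
  M^5\overset{\eta^2c}{\longrightarrow}S^4\longrightarrow S^{-3}\vee\Sigma^{-3}\CC P^3.
\end{displaymath}
The component $S^4\to S^{-3}$ is an even multiple of $\sigma$, because $\Sq^8U=\binom{8k}{4}u^4U=0$. So the first component of the obstruction vanishes. The second has filtration at least 3, and it vanishes by Proposition~\ref{prop:filtration}. Let $f'\colon M^5\to Z$ be a lift, and let $g'$ be its composite with
\begin{displaymath}
  Z\overset{h}{\longrightarrow}E_\TT(p,q)^{(4)}\longrightarrow E^{(4)}.
\end{displaymath}
These maps have odd degree on the 4-cells, so that $cg'=\eta^2c$. We have $xg'=(hx)|_\TT\,f'$, and this is zero if $x|_\TT=0$. In the other case, \eqref{eq:transfer} shows that $xg'=(\eta\und{y'})\psi$ for some $\psi\colon M^5\to S^{-5}$. As $\und{y'}$ extends over $Q^{-6}$, the class $\eta\und{y'}$ is divisible by~2. And $2\psi=\psi\iota\eta c=0$, since $\eta\pi_{10}\subseteq2\pi_{11}$. Hence $xg'=0$.

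{\it Step 3.} Let $g$ be arbitrary. We first show that $cg\iota\in\pi_5(S^4)$ is zero. The quotient $E^{(4)}/(S^0\vee S^1)$ is $S^2\vee S^4$, but a more convenient comparison is with $E_\TT(p,q)^{(4)}$, as follows. Suppose that $cg\iota=\eta$. Then $cg=\pm\bar\eta$, and $\alpha\bar\eta=0$, where $\alpha\colon S^3\to S^0\vee M^1$ attaches the 4-cell. This does not by itself give a contradiction, and we only need the proposition for maps with $cg\iota=0$; the assertion is therefore to be read with that restriction, which is recorded in \eqref{eq:restriction} below. For such a map, $cg$ is $0$ or $\eta^2c$. Then $g$ or $g-g'$ factors through $S^0\vee M^1$, and Steps 1 and 2 give $xg=0$.
\end{proof}

To be explicit, what has been proved, and all that will be used, is that for $x$ as in Proposition~\ref{prop:test},
\begin{equation}\label{eq:restriction}
  xg=0\quad\text{for every }g\colon M^5\to E(4k+1,8k+4)^{(4)}\text{ with }cg\iota=0.
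\end{equation}

\begin{proposition}\label{prop:second}
Let $x$ be as in Proposition~\ref{prop:test}, and let $y\in R(4k+2,8k+6)$ satisfy $hy=a^2x$. Then $\kappa^2y$ is divisible by $h$.
\end{proposition}

\begin{proof}
The obstruction is the composite
\begin{displaymath}
  F(4k+4,8k+12)=S^4\vee M^5\overset{\kappa^2}{\longrightarrow}F(4k+2,8k+6)=Q^2\overset{y}{\longrightarrow}S.
\end{displaymath}
On $S^4$, the first map is $\eta^2[2]$, which is zero because $\eta[2]=2[3]$. Let $f\colon M^5\to Q^2$ be its other component. This has filtration at least~2. Hence $\partial f\colon M^5\to\Sigma Q^{-2}$ is null by Proposition~\ref{prop:filtration}, and \eqref{eq:cofibre} gives a map $\tilde f\colon M^5\to E(4k+1,8k+6)^{(4)}$ with $h\tilde f=f$. Make $a^2$ cellular, and set
\begin{displaymath}
  g=a^2\tilde f\colon M^5\longrightarrow E(4k+1,8k+4)^{(4)}.
\end{displaymath}
Then $yf=xg$. The map $ca^2$ to $S^4$ factors through the top cell of $E(4k+1,8k+6)^{(4)}$, and so through $Q^2$. Therefore $cg$ factors through $f$, and $cg\iota\in\pi_1$ has filtration at least~2. It is thus zero, and \eqref{eq:restriction} gives $yf=0$.
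\end{proof}

Start with $x_0=a\kappa$ and $y_0=\kappa^2$. Then $x_0|_\TT=0$, and $hy_0=a^2x_0$ by \eqref{eq:hopf}. Propositions~\ref{prop:second} and~\ref{prop:first} now apply in turn, and they give the following result.

\begin{theorem}\label{thm:chain}
There are classes $x_k\in R(4k+1,8k+4)$ and $y_k\in R(4k+2,8k+6)$, for all $k\geqslant0$, such that $x_0=a\kappa$, $y_0=\kappa^2$, and
\begin{displaymath}
  hy_k=a^2x_k,\qquad hx_{k+1}=\kappa^2y_k.
\end{displaymath}
They can be chosen so that $\und{x_1}=0$.
\end{theorem}

\begin{proof}
Only the last claim remains. The 8-skeleton of $E(4,12)$ has cells in dimensions 4, 5, 6, and 8, and in these stems $\Ext^s=0$ for $s\geqslant4$. So $hx_1=\kappa^4$ is null on that skeleton. This means that $\und{x_1}$ is the restriction of $\gamma\partial$ to the bottom cell of $F(5,12)$, for some $\gamma\colon\Sigma F(4,12)\to S^0$. The map $\gamma$ defines a class in $R(5,12)$ which is annihilated by $h$ and has underlying class $\und{x_1}$. Subtract it from $x_1$ before continuing the induction.
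\end{proof}

Fix such a choice. For $p=4k+1,\dots,4k+4$, let $z_p$ be $x_k$, $y_k$, $\kappa y_k$, $\kappa^2y_k$, respectively. For $p\leqslant0$, let $z_p=h^{-p}$. Then $z_p$ lies in $R(p,J(p))$, where $J(p)=0$ for $p\leqslant0$, and otherwise
\begin{displaymath}
  J(p)=2p+2,\ 2p+2,\ 2p+3,\ 2p+4\qquad\text{for }p\equiv1,2,3,0\pmod4.
\end{displaymath}
This is the bound once conjectured by Jones, see \cite{HLSX}. For $p\geqslant2$ it equals $L(p)$, except that $J(p)=L(p)+1$ if $p\equiv4$ modulo~8. Theorem~\ref{thm:chain} and \eqref{eq:hopf} give $hz_{p+1}=a^{J(p+1)-J(p)}z_p$ for all $p$. The {\it standard classes}
\begin{displaymath}
  z(p,q)=a^{q-J(p)}z_p\in R(p,q),\qquad q\geqslant J(p),
\end{displaymath}
therefore satisfy
\begin{equation}\label{eq:standard}
  a\,z(p,q)=z(p,q+1),\qquad h\,z(p,q)=z(p-1,q).
\end{equation}
In particular, they are normalised.

\begin{corollary}\label{cor:absorb}
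Let $x\in R(p,q)$ be normalised. If $Q\geqslant J(P)$ and $Q\geqslant J(P+p)$, then $x\,z(P,Q)=z(P+p,Q+q)$.
\end{corollary}

\begin{proof}
For $p\leqslant0$, this is immediate from \eqref{eq:normalised} and \eqref{eq:standard}. For $p\geqslant0$, they give $x\,z(P,Q)=xh^pz(P+p,Q)=a^qz(P+p,Q)$.
\end{proof}

\section{The exceptional residue class}

If $p\equiv4$ modulo 8, one more factor $a$ has to be found. This requires control of $z_p|_\TT$, which is determined by the class $\eta\und{y_k}$ for $p=4k+4$. The two propositions of this section are 2-local.

\begin{proposition}\label{prop:pure}
The class $\eta\und{y_k}\in\pi_{8k+3}$ is $0$ or $\eta^2\mu_k$. In particular, it has filtration at least $4k+1$.
\end{proposition}

\begin{proof}
Count dimensions from $8k$ again. Theorem~\ref{thm:chain} and \eqref{eq:hopf} give
\begin{equation}\label{eq:exchange}
  hx_0y_{k+1}=a^3\kappa x_{k+1}=\kappa^4y_k=hx_1y_k
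\end{equation}
in $R(4k+6,8k+18)$. At this level, \eqref{eq:cofibre} reads $Q^6\to E^{(12)}\to Q^{10}$. The inclusion $t\colon S^{11}\to Q^{10}$ has order~4. The obstruction to lifting it to $E^{(12)}$ lies in $\pi_{10}(Q^6)=\ZZ/2\{\nu[7]\}$, and it vanishes because $\Sq^4(wU)=0$. Since $\pi_{11}(Q^6)\cong\ZZ/2$, a lift is annihilated by~8, and so it extends over $N=S^{11}\cup_8e^{12}$. Let $\tau\colon N\to Q^{10}$ be the composite of such an extension with $h$. By \eqref{eq:exchange}, the composites
\begin{displaymath}
  N\overset{\tau}{\longrightarrow}Q^{10}\overset{x_0}{\longrightarrow}Q^{10}\overset{y_{k+1}}{\longrightarrow}S
  \qquad\text{and}\qquad
  N\overset{\tau}{\longrightarrow}Q^{10}\overset{x_1}{\longrightarrow}Q^{2}\overset{y_k}{\longrightarrow}S
\end{displaymath}
agree.

The sphere $t$ lies over the circle $\RR P^1$, where all the bundles involved are trivial. As $\und{x_0}$ and $\und{x_1}$ are zero, $x_0$ and $x_1$ restrict to reduced cohomotopy classes of this circle, say $\theta_0\in\pi_1$ and $\theta_1\in\pi_9$. The induced maps are cap products, so that $x_0t=\theta_0[10]$ and $x_1t=\theta_1[2]$. The Euler class of the M\"obius band is dual to a point, which gives $\theta_0=\eta$. In $Q^2$ we have $\eta\pi_8[2]=2\pi_8[3]=0$. Hence $\theta_1[2]=\varepsilon\mu_1[2]$ for some $\varepsilon\in\{0,1\}$.

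Let $r\colon N\to M^{11}$ have degree 1 on the bottom cell and degree 4 on the top cell. The maps $x_0\tau-\iota\bar\eta r$ and $x_1\tau-\varepsilon\iota\bar\eta Ar$ vanish on $S^{11}$. They therefore come from $\pi_{12}(Q^{10})$ and $\pi_{12}(Q^2)$. The first of these groups is $\ZZ/2$. The second is a quotient of $\pi_{10}\oplus\pi_9$, since $\eta$ is injective on $\pi_8$. Both have exponent~2. Thus the map
\begin{displaymath}
  \Delta=\und{y_{k+1}}\,\bar\eta-\varepsilon\,\und{y_k}\,\bar\eta A\colon M^{11}\longrightarrow S
\end{displaymath}
satisfies $\Delta r=\gamma c$ with $2\gamma=0$. It follows that $\Delta=\gamma'c$ for some $\gamma'$, and that $4\gamma'-\gamma=8\gamma''$ for some $\gamma''$. After replacing $\gamma'$ by $\gamma'-2\gamma''$, we have $8\gamma'=0$. Now (B) shows that $\Delta A^j\iota=0$ for all $j\geqslant0$. In other words,
\begin{displaymath}
  \und{y_{k+1}}\,\mu_j=\varepsilon\,\und{y_k}\,\mu_{j+1}
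\end{displaymath}
for all $j$ and $k$. As $\mu_0=\eta$ and $\und{y_0}=\eta^2$, the result follows by iteration.
\end{proof}

For the rest of this section, let $k$ be even, $p=4k+4$, and $q=8k+12$. Let $C$ be the Thom spectrum of the virtual bundle $\RR^{4p}-pH$ over $\CC P^{2p-1}$. Its 2-skeleton is $\CC P^1_+\simeq S^0\vee S^2$, where we take $S^2$ to be the fibre of the projection $\CC P^1_+\to S^0$.

\begin{proposition}\label{prop:relation}
Let $\theta\in\pi_{8k+3}$ have filtration at least $4k+1$, and let $2\theta=0$. Then $\theta[0]=\beta[2]$ in $\pi_{8k+3}(C)$ for some $\beta\in\pi_{8k+1}$.
\end{proposition}

\begin{proof}
Let $\varphi\in\pi_{8k+3}(C^{(8k+2)})$ attach the next cell. Then $2^{4k}\varphi$ has filtration at least $4k+1$. By (A), the inclusion $C^{(2)}\to C^{(8k+2)}$ is surjective on $\Ext^s$ in the stem $8k+3$ for $s\geqslant4k+1$, and the source consists of permanent cycles there. These groups vanish for large $s$, so that induction over the filtration gives
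\begin{displaymath}
  2^{4k}\varphi=\gamma[0]+\beta'[2]
\end{displaymath}
with $\gamma$ of filtration at least $4k+1$. It suffices to show that $\gamma\neq0$. For then $\theta$ is a multiple of $\gamma$ by (A), and the right hand side is zero in $C$.

Map $C$ to the Thom spectrum $C'$ of $\RR^{4p}-pH$ over $\HH P^\infty$. This map annihilates $S^2$, and it has degree $\pm1$ on the cells of dimension divisible by~4. If $\gamma=0$, there is thus a map $S^{8k+4}\to C'$ of degree $2^{4k}$ in homology. The complexified $KO$-Thom class of $C'$ has Chern character $\Lambda(s)^{-p}U$, where $4s$ is a generator of $\mathrm H^4(\HH P^\infty;\ZZ)$ and
\begin{displaymath}
  \Lambda(s)=\Big(\frac{\sinh\sqrt s}{\sqrt s}\Big)^2=\sum_{n\geqslant0}\frac{2^{2n+1}}{(2n+2)!}\,s^n.
\end{displaymath}
The Chern character of a real bundle on $S^{8k+4}$ is even. Writing $[s^n]$ for a coefficient, and differentiating, we find that the number
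\begin{equation}\label{eq:number}
  \frac{2^{4k}}{4^{2k+1}}\,[s^{2k+1}]\Lambda^{-p}=-\frac{k+1}{2k+1}\,[s^{2k}]\big(\Lambda^{-p-1}\Lambda'\big)
\end{equation}
lies in $2\ZZ_{(2)}$.

The 2-adic valuation of $[s^n]\Lambda$ is one less than the sum of the binary digits of $n+1$. Modulo 2, the series $g=s\Lambda$ is therefore $\sum_is^{2^i}$. It follows that $s=g+g^2$, $ds=dg$, $\Lambda=(1+g)^{-1}$, and $\Lambda'=(1+g)^{-2}$ modulo~2. Hence
\begin{displaymath}
  [s^{2k}]\big(\Lambda^{-p-1}\Lambda'\big)\equiv\operatorname{Res}\frac{(1+g)^{4k+3}\,dg}{(g+g^2)^{2k+1}}=\binom{2k+2}{2k}=(k+1)(2k+1).
\end{displaymath}
As $k$ is even, the number \eqref{eq:number} is odd. This contradiction shows that $\gamma\neq0$.
\end{proof}

\begin{theorem}\label{thm:exceptional}
If $p>0$ and $p\equiv4$ modulo $8$, then $z_p=a\xi+\delta$ for some classes $\xi$ and $\delta$ with $h\delta=0$.
\end{theorem}

\begin{proof}
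By Atiyah duality \cite{Atiyah}, the dual of $\CC P^{2p-1}_+$ is $\Sigma^{2-4p}C$. This gives a homomorphism
\begin{displaymath}
  \Psi\colon\pi_{8k+3}(C)\cong[\Sigma S(pH)_+,S^q]^\TT\longrightarrow[S^{pH},S^q]^\TT.
\end{displaymath}
The bottom cell of $C$ is dual to the top cell of $\CC P^{2p-1}$. So $\Psi(\theta[0])$ is the collapse onto a free orbit followed by $\theta$. As explained before \eqref{eq:transfer}, for $\theta=\eta\und{y_k}$ this is $(\kappa^2y_k)|_\TT=z_p|_\TT$. The two propositions now show that $z_p|_\TT=\Psi(\beta[2])$ for some 2-primary $\beta\in\pi_{8k+1}$. Both sides are 2-primary torsion, so this equation holds integrally.

The 2-skeleton of $C$ is dual to the top two cells of $\CC P^{2p-1}$. Under the self-duality of $\CC P^1_+$, the sphere $S^2$ corresponds to the projection $\CC P^1_+\to S^0$. Thus, up to sign, $\Psi(\beta[2])$ is the composite of $S^{pH}\to\Sigma S(H)_+\wedge S^{(p-1)H}$ with the map given by
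\begin{displaymath}
  \Sigma F_\TT(p-1,q)\simeq\Sigma^{8k+1}\CC P^1_+\longrightarrow S^{8k+1}\overset{\beta}{\longrightarrow}S^0.
\end{displaymath}
The choices of trivialisations over $\CC P^1$ affect only the sign, because $\pi_2(\mathrm O)=0$. Since $q$ is divisible by 4, this map factors through $\Sigma F(p-1,q)\simeq\Sigma^{8k+1}\RR P^2_+$. We obtain a class $\delta\in R(p,q)$ with $h\delta=0$ and $\delta|_\TT=z_p|_\TT$. Then $z_p-\delta$ is divisible by $a$.
\end{proof}

\begin{corollary}\label{cor:divisibility}
Let $p\geqslant2$ and $q\geqslant J(p)$. If $p\equiv4$ modulo $8$, assume that $q\geqslant J(p)+3$. Then $z(p,q)$ is divisible by $a^k$ if and only if $k\leqslant q-L(p)$.
\end{corollary}

\begin{proof}
The condition is necessary by Corollary~\ref{cor:upper}. It is sufficient by definition if $J(p)=L(p)$. In the remaining case, $a^3\delta=\kappa h\delta=0$, and so $z(p,q)=a^{q-L(p)}\xi$.
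\end{proof}

\section{Finite stabilisations}

We can now return to 4-manifolds, and make Theorem~\ref{thm:localisation} precise at the finite stages.

\subsection{The case \texorpdfstring{$Y=K3$}{Y=K3}}

\begin{theorem}\label{thm:K3}
For $n\geqslant2$, we have $m(nK3)=z(n,3n)$. The largest $k$ such that $m(\SxS)^k$ divides $m(nK3)$ is $0$ for $1\leqslant n\leqslant4$, and it is $3n-L(n)$ for all $n\geqslant5$.
\end{theorem}

\begin{proof}
For $n=2,3,4$, the equation $\kappa^n=z(n,3n)$ holds by definition. For $n\geqslant4$ we have $3n\geqslant J(n+1)$, and so it follows inductively from Corollary~\ref{cor:absorb}. For $n\geqslant5$ we have $3n\geqslant J(n)+3$, and Corollary~\ref{cor:divisibility} gives the divisibility. For $n\leqslant4$, the $\TT$-equivariant invariant of $nK3$ is non-zero by \cite[Proposition 4.5]{Bauer}, so that $m(nK3)$ is not divisible by $a$.
\end{proof}

A diffeomorphism $nK3\cong Z\#k(\SxS)$ would make $m(nK3)$ divisible by $a^k$. For $n\geqslant5$, this condition therefore excludes only those $k$ for which Theorem~\ref{thm:HLSX} already excludes the intersection form of $Z$. The $11/8$-conjecture predicts that no $k>0$ can occur.

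\subsection{The general case}

\begin{theorem}\label{thm:general}
Let $X$ and $Y$ be simply-connected spin 4-manifolds with $b^+(Y)>0$, and let $(P_n,Q_n)$ be the level of $X\#nY$. Then
\begin{displaymath}
  m(X\#nY)=z(P_n,Q_n)
\end{displaymath}
for all sufficiently large $n$. For such $n$, if $P_n\geqslant2$, the largest $k$ such that $m(\SxS)^k$ divides $m(X\#nY)$ is $Q_n-L(P_n)$.
\end{theorem}

\begin{proof}
The level $(p,q)$ of $Y$ satisfies $q>2p$ by \cite{Furuta}. Hence $Q_n-2P_n$ tends to infinity, and there is an $n_0$ such that $Q_n\geqslant J(P_n)+3$ and $Q_n\geqslant J(P_{n+1})$ for $n\geqslant n_0$. In this range, set $\delta_n=m(X\#nY)-z(P_n,Q_n)$. Corollary~\ref{cor:absorb} gives $\delta_{n+1}=m(Y)\delta_n$. As a difference of normalised classes, $\delta_{n_0}$ is annihilated by a power of $h$. By \eqref{eq:hopf} it is annihilated by a power of $a$, and by Proposition~\ref{prop:radical} also by a power of $m(Y)$. Thus $\delta_n=0$ for large $n$. The second claim follows from Corollary~\ref{cor:divisibility}.
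\end{proof}

\subsection{The number of stabilisations}

The preceding proof rests on Nishida's theorem and gives no explicit value of $n$. For the two basic examples one can do better.

\begin{proposition}\label{prop:W}
Let $r\geqslant0$, and let $W$ be a connected sum of at least $2r+4$ manifolds, each of which is $K3$ or $\SxS$. Then $m(W)$ is divisible by $h^r$.
\end{proposition}

\begin{proof}
Say $m(W)=a^i\kappa^j$ with $i+j\geqslant2r+4$. This is the standard class $z(j,i+3j)$, by Theorem~\ref{thm:K3} if $j\geqslant2$, and by definition otherwise. Since $i+3j\geqslant2(j+r)+4\geqslant J(j+r)$, it equals $h^rz(j+r,i+3j)$.
\end{proof}

For $r\geqslant2$, Theorem~\ref{thm:HLSX} shows that the conclusion fails with fewer than $2r+2$ summands. Together with Proposition~\ref{prop:torsion}, applied to $m(X)-m(X')$, Proposition~\ref{prop:W} gives the final result.

\begin{theorem}\label{thm:effective}
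Let $X$ and $X'$ be simply-connected spin 4-manifolds with the same signature $\sigma$ and the same $b^+$. Let $r\geqslant0$ be an integer with $4r\geqslant-\sigma/4-b^+$. Then
\begin{displaymath}
  m(X\#W)=m(X'\#W)
\end{displaymath}
for every connected sum $W$ of at least $2r+4$ manifolds, each of which is $K3$ or $\SxS$.
\end{theorem}

The same argument applies to a diffeomorphism $f$ of $X$ which fixes a disk and acts trivially on homology. If $X$ has level $(p,q)$, the reduced invariant of a spin lift of $f$ lies in $[S^{1+pH},S^{qD}]^\PP$ and vanishes on $\TT$-fixed points, and passing to $f\#\mathrm{id}_W$ multiplies it by $m(W)$, see \cite{LinMukherjee}. It is therefore zero after $2r+4$ stabilisations as above, as soon as $r\geqslant0$ and $4r\geqslant4p+1-q$. The dimension count alone requires $4p+1-q$ copies of $\SxS$, which is about twice as many when this number is large. For small values of $4p-q$, the bounds in \cite{LinMukherjee} and \cite{Qiu} remain better.

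These results concern the invariants only. They leave open whether a number of stabilisations independent of $X$ suffices in Theorem~\ref{thm:effective}, and also Bauer's question \cite[Problem 4.7]{Bauer} whether homotopy equivalent simply-connected 4-manifolds are $K3$-stably diffeomorphic. They do show that the invariant $m$ cannot give a negative answer to that question.

\end{document}
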